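# Convergence and sharp thresholds for time-periodic reaction–diffusion equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study bounded solutions of $u_t=\Delta u+f(t,u)$ in $\mathbb R^N$, with $f$ periodic in $t$ and with nonnegative, compactly supported initial data. For $N=1$ we prove that every such solution converges to a time-periodic solution, assuming no non-degeneracy and only Lipschitz dependence on $u$. This settles a conjecture of Ding and Matano. For $N\ge2$ we prove convergence whenever one particular periodic solution of the ODE $\dot p=f(t,p)$ is hyperbolic. We also prove that the transition between extinction and propagation is sharp for bistable and combustion nonlinearities, in every dimension and for non-radial data, under the conditions stated below.

## 1. Introduction

Consider
$$u_t=\Delta u+f(t,u)\quad\text{in }\mathbb R^N\times(0,\infty),\qquad u(\cdot,0)=u_0. \tag{1.1}$$
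Throughout, $f$ is locally Hölder continuous and locally Lipschitz in $u$ uniformly in $t$. We assume $f(t,0)=0$ and, normalizing the period, $f(t+1,u)=f(t,u)$. "Periodic" means 1-periodic in $t$. Initial data are bounded, nonnegative, nonzero and compactly supported. All solutions of (1.1) are assumed bounded.

### Known results

For $f=f(u)$ and $N=1$, Du and Matano [DuM] proved that $u$ always converges to an equilibrium. They also proved sharp thresholds, extending Zlatoš [Zl]. For $f=f(u)$ and $N\ge2$, convergence is known under non-degeneracy conditions on zeros of $f$ [BJP, FoP, DP]. These proofs rely on the phase plane or on an energy, neither of which is available under periodic forcing.

For periodic $f$, Chen and Poláčik [CP] proved convergence on a ball. Feireisl and Poláčik [FeP] treated uniformly localized solutions on $\mathbb R$ when $f_u(t,0)<0$.

The best general result is that of Ding and Matano [DiM], for $N=1$ and $f_u$ Lipschitz in $u$. They showed that the $\omega$-limit set consists of periodic solutions and heteroclinic connections, and obtained convergence under a non-degeneracy hypothesis. They conjectured that this hypothesis is unnecessary (their Remark 1.3), and left open the sharpness of the threshold for nonautonomous combustion (their Remark 1.8).

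Poláčik [P2] proved sharp thresholds in $\mathbb R^N$ for nonautonomous $f$ with $f_u(t,0)<0$ lying between two autonomous bistable nonlinearities. For combustion in dimension $N\ge2$, the sharpness results I know of concern autonomous equations and radial data [MZ, Zh].

### New results

Define the *base* of $u$ by
$$\beta(t)=\limsup_{|x|\to\infty,\ \mathbb N\ni k\to\infty}u(x,t+k).$$
It is a periodic solution of $\dot p=f(t,p)$ (Lemma 2.1), and it depends monotonically on $u_0$.

A *ground state based at $\beta$* is a periodic solution that is radially symmetric and strictly decreasing about a fixed point, and tends to $\beta(t)$ as $|x|\to\infty$. We say that $u$ *converges to* $V$ if $u(\cdot,t)-V(\cdot,t)\to0$ locally uniformly as $t\to\infty$.

**Theorem 1.** *If $N=1$, then $u$ converges to $\beta$ or to a ground state based at $\beta$.*

**Theorem 2.** *Let $N\ge2$ and let $f_u$ be locally Hölder continuous. If $\int_0^1f_u(t,\beta(t))\,dt\ne0$, then $u$ converges to $\beta$ or to a ground state based at $\beta$.*

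In particular, all solutions converge if the periodic solutions of the ODE are hyperbolic. Nothing is assumed about the ground states.

Write $u_0\prec\tilde u_0$ if $u_0\le\tilde u_0$ and the two differ on a set of positive measure.

**Theorem 3.** *Let $u$ be as in Theorem 1 or 2, and suppose it converges to a ground state $V$. If $u_0\prec\tilde u_0$, then the base of $\tilde u$ satisfies $\tilde\beta>\beta$. If Theorem 1 or 2 also applies to $\tilde u$, then $\tilde\beta(t)>\max_xV(x,t)$.*

Let $\Theta(t;a)$ solve the ODE with $\Theta(0;a)=a$, and put $\Pi=\Theta(1;\cdot)$. In the next two statements, $0<\theta<\theta^*$ are fixed points of $\Pi$ with $\Pi(a)>a$ on $(\theta,\theta^*)$. We set $q=\Theta(\cdot;\theta)$ and $p=\Theta(\cdot;\theta^*)$, and consider data $u_0\le\theta^*$. A *threshold solution* is one that converges neither to $0$ nor to $p$.

**Corollary 4 (bistable case).** *Let $f_u$ be locally Lipschitz in $u$ uniformly in $t$, and let $\Pi(a)<a$ on $(0,\theta)$. If $N\ge2$, assume also $\int_0^1f_u(t,0)\,dt<0$. Then every threshold solution converges to a ground state based at $0$, and data $u_0\prec\tilde u_0$ cannot both give threshold solutions.*

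**Theorem 5 (combustion case).** *Let $N\ge1$ and $\Pi(a)=a$ on $[0,\theta]$. Assume one of the following.*

* **(C1)** *$f=0$ for $u\le\theta$, and $f(t,u)/(u-\theta_0)$ is nondecreasing in $u\in[\theta,\theta+\delta]$, for some $\theta_0\in(0,\theta)$ and $\delta>0$.*
* **(C2)** *$f$ is $C^3$ in $u$, and $(\Pi'(a)-1)/(\Pi(a)-a)\to\infty$ as $a\downarrow\theta$.*

*Then data $u_0\prec\tilde u_0$ cannot both give threshold solutions.*

Thus, in any strictly increasing family of data, at most one member separates extinction from propagation. The conditions near $\theta$ hold if $f(t,\cdot)$, respectively $\Pi$, is convex on a fixed interval $[\theta,\theta+\delta]$. They play the role of the monotonicity condition in [Zl, DuM]. To my knowledge, Theorem 5 is new for $N\geq2$ even when $f=f(u)$.

Two things are not proved here: convergence in general when $N\ge2$ and the base is non-hyperbolic, and Theorem 5 without any condition near $\theta$.

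### Method

For Theorem 1 we displace the graph of a ground state horizontally, by the logarithm of a solution of a linear equation. The resulting supersolutions show that a tail generated by compactly supported data obeys a maximum principle at infinity. This is a nonlinear version of the recurrence–transience dichotomy for diffusions. A Cole–Hopf transformation of the *dependent* variable appears in [DiM].

Theorem 2 combines exponential symmetrization with a Morse index argument in the spirit of [CP]. Theorems 3 and 5 rest on the fact that $|\nabla u|$ is a strict subsolution of the linearized equation.

## 2. The base

We may assume that $f$ has a global Lipschitz constant $\Lambda$ in $u$. Differences and spatial derivatives of solutions then satisfy equations
$$w_t=\Delta w+c(x,t)w,\qquad |c|\le\Lambda. \tag{2.1}$$
Let $\operatorname{supp}u_0\subset B_R$. Comparison gives
$$e^{-\Lambda t}e^{t\Delta}u_0\le u(\cdot,t)\le e^{\Lambda t}e^{t\Delta}u_0. \tag{2.2}$$
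Reflection in hyperplanes that miss $B_R$ gives, for unit vectors $e$,
$$\partial_eu<0\ \text{ if }x\cdot e>R,\qquad u(x,t)\ge u(y,t)\ \text{ if }|y|\ge|x|+2R. \tag{2.3}$$
So $M(t)=\max u(\cdot,t)$ is attained in $\bar B_R$.

Let $\Omega$ be the set of limits of $u(\cdot,\cdot+k_j)$ along integers $k_j\to\infty$. It consists of entire solutions, is compact in $C^{2,1}_{loc}$, and is invariant under the unit time shift $\tau$.

**Lemma 2.1.** *$\beta$ is a periodic solution of the ODE. Moreover:*

(a) *$\limsup_{|x|\to\infty}\sup_{t\ge0}(u(x,t)-\beta(t))\le0$;*

(b) *some $v\in\Omega$ satisfies $v\ge\beta$;*

(c) *if $\beta>0$, then $\nabla u\to0$ as $|x|\to\infty$, uniformly on the set $\{u=\beta\}$.*

*Proof.* Let $\Omega_\infty$ be the set of limits of $u(\cdot+x_j,\cdot+k_j)$ with $|x_j|,k_j\to\infty$. It is compact, and invariant under space translations and $\tau^{\pm1}$.

If $x_j/|x_j|\to e$, then by (2.3) the limit is a nonincreasing function of $x\cdot e$ alone. Its limit as $x\cdot e\to-\infty$ is an ODE solution that belongs to $\Omega_\infty$. Since ODE solutions are totally ordered, $\Omega_\infty$ has a largest element. This element is $\beta$, and it is periodic by invariance.

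Now (a) follows from (2.2), and (b) from the second inequality in (2.3). For (c), use (2.2) for bounded times, and note that an element of $\Omega_\infty$ has zero gradient wherever it touches $\beta$. ∎

**Lemma 2.2.** *Let $\beta>0$. Let $z$ solve $z_t=z_{xx}+f(t,z)$ for $x>0$, with $z(0,t)=\beta(t)$ and $z(x,0)=0$. Then $z$ converges to $\beta$.*

*Proof.* The sequence $z(x,t+k)$ increases to a periodic solution $Z\le\beta$. Suppose $Z\not\equiv\beta$. Then $Z<\beta$ for $x>0$, and $Z_x(0,t)\le-\delta<0$ by Hopf's lemma. Choose $L>R$ so that $|\nabla u|<\delta$ wherever $|x|\ge L$ and $u=\beta$.

As long as $u\le\beta$ on $\{x_1=L\}$, comparison gives $u\le Z(x_1-L,t)$ for $x_1\ge L$. At a first point of that hyperplane where $u=\beta$, we would have $\partial_1u\le-\delta$, which is impossible. So the bound holds for all time, contradicting Lemma 2.1(b). ∎

**Lemma 2.3.** *If $\limsup_{t\to\infty}(M(t)-\beta(t))\le0$, then $u$ converges to $\beta$.*

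*Proof.* We follow [DiM, Proposition 4.2]. All elements of $\Omega$ are at most $\beta$, so $\beta\in\Omega$ by Lemma 2.1(b). If $M\ge\beta$ at all times, each $v\in\Omega$ touches $\beta$ at all times, and so equals $\beta$.

Otherwise $M(t_0)<\beta(t_0)$ for some $t_0>0$. Choose $L>R$ with $u<\beta$ for $|x|=L$ and $t\le t_0$. Since $\beta\in\Omega$, there is an integer $n\geq1$ such that $u(x,t+n)>u(x,t)$ on $\partial B_L\times[0,t_0]$ and on $\bar B_L\times\{t_0\}$. Comparison outside $B_L$ gives $u(\cdot,t_0+n)\ge u(\cdot,t_0)$ everywhere.

Hence $\tau^{jn}u$ converges as $j\to\infty$, and $\Omega$ consists of the time shifts of the limit. One of these is $\beta$, so all are. ∎

In proving Theorems 1 and 2 we may therefore assume
$$\limsup_{t\to\infty}(M(t)-\beta(t))>0,\quad\text{and hence}\quad M(t)>\beta(t)\ \text{ for all }t>0. \tag{2.4}$$

## 3. Proof of Theorem 1

We use the following standard consequence of the zero-number theorem ([A]; see also [DiM, Lemmas 2.1–2.4]).

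**(Z)** *A nontrivial bounded solution $w$ of (2.1) on $\mathbb R$ has isolated zeros, and cannot have a multiple zero at a fixed point throughout a time interval. If it has finitely many zeros at some time, then all its zeros are simple for large $t$. In that case each limit of time translates of $w$ either vanishes identically or has only simple zeros at all times.*

**Lemma 3.1.** *After a translation, every $v\in\Omega\setminus\{\beta\}$ is even, satisfies $v_x<0$ for $x>0$, and tends to $\beta$ as $|x|\to\infty$. If $\Omega$ has more than one element, then it has two distinct periodic elements.*

*Proof.* We first show $v\ge\beta$, which needs proof only if $\beta>0$. By (2.4) and (Z), the largest zero $\xi(t)>-R$ of $u-\beta$ is continuous for $t\ge k_0$, for some integer $k_0$. Comparison on $\{x\ge\xi(t)\}$ gives $u(x,t)\ge z(x+R,t-k_0)$, with $z$ from Lemma 2.2. For $R\le x\le\xi(t)$ we have $u\ge\beta$. Thus $v\ge\beta$ for $x\ge R$, and then everywhere by (2.3).

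By Lemma 2.1(a), $v\to\beta$ at infinity. If $v\neq\beta$, then $v>\beta$, so $v$ has at most one centre of symmetry.

The remaining argument is as in [DuM, DiM]. Let $\lambda_0$ be the midpoint of the convex hull of $\operatorname{supp}u_0$. For $\lambda\ne\lambda_0$, (2.2) shows that $u(x,t)-u(2\lambda-x,t)$ does not vanish for large $|x|$. By (Z), the sign of $u_x(\lambda,t)$ is eventually constant. Also by (Z), any critical point $\lambda\ne\lambda_0$ of $v(\cdot,t)$ is a centre of symmetry of $v$ for all time.

If there is such a $\lambda$, then $\lambda_0$ is never critical, since its mirror image would be a second centre. If there is none, then $\lambda_0$ is critical at all times, and is a centre by (Z). In both cases $v$ has one fixed critical point, which is its centre. The eventual constancy of signs shows that this centre is independent of $v$.

Finally, $\tau u-u$ is positive for large $|x|$, by (2.2). So for each $v\in\Omega$, the even function $\tau v-v$ is either identically zero or nonzero at $x=0$ for all $t$. In the second case $v(0,k)$ is strictly monotone in $k\in\mathbb Z$. Subsequential limits $V_\pm$ of $\tau^kv$ as $k\to\pm\infty$ are then distinct. They satisfy $V_\pm(0,1)=V_\pm(0,0)$, so they are periodic. ∎

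**Lemma 3.2.** *Let $S>\beta$ be a periodic supersolution on $[x_1,\infty)\times\mathbb R$. For some $C$ we have $u(\pm(x+C),t)\le S(x,t)$ for $x\ge x_1$, $t\geq0$. The same bound holds for every $v\in\Omega$.*

*Proof.* For large $C$ the inequality holds at $t=0$ by compact support, and at $x=x_1$ by Lemma 2.1(a). Apply the comparison principle. ∎

Fix a periodic $V\in\Omega\setminus\{\beta\}$ and a number $a>0$. Put $\phi=-V_y$ and $b=2\phi_y/\phi$. On $y>0$, the function $\phi$ is a positive periodic solution of an equation (2.1). By Harnack's inequality, periodicity and interior estimates, $b$ is bounded and uniformly Hölder continuous for $y\ge a$. Set
$$\mathcal L=\partial_t-\partial_y^2-b\,\partial_y .$$

**Lemma 3.3.** *There is a periodic solution of $\mathcal Lh=0$ on $y>a$ with $h(a,t)=0$ and $h_y>0$. Any function $H=\alpha_0+\alpha_1h$ that is positive on $y>a$ satisfies*
$$|H_y|\le CH,\qquad |H_{yy}|\le C|H_y|\qquad(y\ge2a). \tag{3.1}$$

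*Proof.* On $(a,n)$, solve $\mathcal Lh=0$ with boundary values $0$ and $1$, starting from a linear function. The derivative $k=h_y$ is a weak solution of
$$k_t=(k_y+bk)_y \tag{3.2}$$
with nonnegative initial and boundary values, so $k\ge0$. Letting time tend to infinity gives a periodic solution that is nondecreasing in $y$.

Normalize it to equal $1$ at $(2a,0)$ and let $n\to\infty$. Harnack's inequality, periodicity and monotonicity give local bounds, and hence a limit $h$.

Harnack's inequality for (3.2) [AS], with periodicity, shows that $h_y$ is positive and has uniformly comparable values on $[y-a/2,y+a/2]\times\mathbb R$ for $y\ge2a$. The Schauder estimate for divergence form equations then gives $|h_{yy}|\le Ch_y$. The same reasoning for $\mathcal LH=0$ gives $|H_y|\le CH$. ∎

**Lemma 3.4.** *Let $H$ be as above with $\alpha_1\ne0$, and let $g=\varepsilon\log H$. For small $\varepsilon>0$ we have $|g_y|\le\frac12$ on $y\geq2a$, and*
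$$S(y+g(y,t),t)=V(y,t),\qquad y\ge2a,$$
*defines a periodic strict supersolution $S>\beta$ with $S_x<0$.*

*Proof.* Put $P=H_y/H$, which is bounded and nonzero. Then
$$g_y=\varepsilon P,\qquad |g_{yy}|\le C\varepsilon|P|,\qquad \mathcal Lg=\varepsilon P^2.$$
Differentiating the definition of $S$ gives
$$S_x=-\frac{\phi}{1+g_y},\qquad S_t=V_t-S_xg_t,\qquad S_{xx}=\frac{V_{yy}-S_xg_{yy}}{(1+g_y)^2}.$$
Therefore
$$\begin{aligned}\frac{S_t-S_{xx}-f(t,S)}{|S_x|}&=g_t-\frac{g_{yy}}{(1+g_y)^2}-\frac b2\Big(1+g_y-\frac1{1+g_y}\Big)\\&\ge\mathcal Lg-C\big(|g_y||g_{yy}|+g_y^2\big)\ \ge\ (\varepsilon-C\varepsilon^2)P^2>0.\qquad ∎\end{aligned}$$

**Proposition 3.5.** *$h(y,t)\to\infty$ as $y\to\infty$, uniformly in $t$.*

*Proof.* By monotonicity and Harnack's inequality, it suffices to show that $h$ is unbounded. Suppose it is bounded, and take $H=\sup h-h$. Then $H\to0$ uniformly in $t$, again by Harnack's inequality. So $g\to-\infty$, while $y+g\to+\infty$.

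Lemmas 3.2 and 3.4 give $V(y+g+C,t)\le V(y,t)$. But $0<y+g+C<y$ for large $y$, and $V$ is strictly decreasing on $(0,\infty)$. This is a contradiction. ∎

*Proof of Theorem 1.* By Lemma 3.1, it suffices to show that a periodic $V\in\Omega\setminus\{\beta\}$ cannot coexist with a second periodic $W\in\Omega$. We use Lemma 3.4 with $H=1+h$. Then $g\ge0$, and $g\to\infty$ by Proposition 3.5. Let $C$ be the constant that Lemma 3.2 gives for the supersolution $V$ on $[0,\infty)$.

*Case 1: $W\ne\beta$.* Since $W(\cdot,1)\ge e^{-2\Lambda}e^{2\Delta}W(\cdot,-1)$, (2.2) shows that $u-W$ has finitely many zeros at $t=1$. By (Z), $V(0,t)\ne W(0,t)$ for all $t$. Exchanging the names if necessary, assume $W(0,t)<V(0,t)$. Choose $a$ so small that $W(0,t)<V(2a,t)$ for all $t$.

Consider the inequality
$$W(y+g(y,t)+s,t)<V(y,t)\qquad(y\ge2a,\ t\in\mathbb R).$$
It holds at $y=2a$, and wherever $g+s>C$. So it holds everywhere when $s>C$. It fails for very negative $s$, at the point where $y+g+s=0$.

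Decrease $s$ until it first fails. Since $g\to\infty$, there is then an interior contact point. Thus $W(\cdot+s,\cdot)$ touches the strict supersolution $S$ from below, which is impossible.

*Case 2: $W=\beta$.* Take $x_1>\max_t(2a+g(2a,t))$ and put $\hat S(x,t)=S(|x|+x_1,t)$. Its corner at $x=0$ is concave, so $\hat S$ is a periodic supersolution on $\mathbb R$. It satisfies $\beta<\hat S<V(0,t)$.

Since $g\to\infty$, there is $L$ such that $\hat S(x,t)\ge V(|x|-C,t)\ge u(x,t)$ for $|x|\ge L$ and all $t\geq0$. Since $\beta\in\Omega$, we get $u\le\hat S$ on all of $\mathbb R$ at some time, and hence at all later times. This contradicts $V\in\Omega$. ∎

## 4. Proof of Theorem 2

Let
$$m=\int_0^1f_u(t,\beta)\,dt,\qquad E(t)=\exp\int_0^t(f_u(s,\beta)-m)\,ds.$$
The periodic substitution $u=\beta+E\hat u$ gives an equation of the same form, with $\hat f(t,0)=0$ and $\hat f_u(t,0)=m$.

### 4.1. The base is stable and spreads

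**Lemma 4.1.** *$m<0$.*

*Proof.* Suppose $m>0$. If $\beta>0$, then $\beta-\varepsilon E\sin(\pi x/\ell)$ is a positive supersolution on $(0,\ell)$ for large $\ell$ and small $\varepsilon$. It stays above $z$, contradicting Lemma 2.2.

If $\beta=0$, let $\Phi$ be the principal Dirichlet eigenfunction of a large ball, with $\Phi(0)=1$. For a fixed small $\varepsilon_0$, the functions $\min(\varepsilon e^{mt/4},\varepsilon_0)\Phi(x-y)$ are subsolutions of the transformed equation. Hence $\liminf_{t\to\infty}\hat u(y,t)\ge\varepsilon_0$ for every $y$, contradicting Lemma 2.1(a). ∎

Put $\mu=|m|/2$. Take $\delta>0$ so small that $\hat f_u\le-\mu$ for $|\hat u|\le\delta$.

**Lemma 4.2.** *For each such small $\delta$ there is $c_0>0$ with $\hat u\ge-\delta$ for $|x|\le2c_0t$ and large $t$.*

*Proof.* We may assume $\beta>0$. We use Weinberger's recursion [W]. Let $Q$ be the period map, in any dimension, and let $\ell=\beta(0)-\delta/2$. On $\mathbb R$ define
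$$a_0=\ell\,1_{(-\infty,0)},\qquad a_{n+1}=\max(a_0,Qa_n).$$
Then $a_n$ increases to a nonincreasing function $a\le\beta(0)$ with $Qa\le a$. Since $\Pi(\alpha)>\alpha$ on $[\ell,\beta(0))$, we have $a(-\infty)=\beta(0)$.

Suppose $a$ is not constant. Let $Z(s,t)$, $0\le t\le1$, be the one-dimensional solution with initial value $Qa$. Then $Z_s<0$, $Z(-\infty,t)=\beta(t)$ and $Z(\cdot,1)\le Z(\cdot,0)$. Translate it so that $\hat Z\ge-\delta$ for $s\le0$.

Choose $\rho>R$ with $\hat u\le\delta/2$ for $r=|x|\ge\rho$. Let $\eta$ be a smooth cutoff equal to $1$ for $s\le-1$ and to $0$ for $s\ge0$. With $\gamma=\sqrt\mu$, set
$$\hat S=\hat Z(r-L,t)+\psi,\qquad \psi=\delta e^{-\gamma(r-\rho)}\eta(r-L).$$
Then, for $r\geq\rho$,
$$\hat S_t-\Delta\hat S-\hat f(t,\hat S)\ge\frac{N-1}r|\hat Z_s|+\mu\psi-\Delta\psi .$$
The term $\mu\psi-\Delta\psi$ is nonnegative except on $L-1\le r\le L$. There it is $O(e^{-\gamma L})$, while the first term is at least a constant times $1/L$.

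So for large $L$, $\hat S$ is a supersolution, and $\hat S\ge\delta/2$ on $r=\rho$. By induction, $\hat u(\cdot,k+t)\le\hat S(\cdot,t)$ on $r\ge\rho$ for all $k$. This contradicts Lemma 2.1(b).

Thus $a\equiv\beta(0)$, and $Qa_n(1)>\ell$ for some $n$. Run the same recursion in $\mathbb R^N$ from $a^r_0=\ell1_{B_r}$. The iterates are radially nonincreasing, and $Qa_n^r((r+1)e_1)\to Qa_n(1)$ as $r\to\infty$. So $Qa^r_n\ge a_0^{r+1}$ for all large $r$.

Consequently, if $u\ge\ell$ on such a ball $B_r$ at $n+1$ consecutive integer times, then $u\ge\ell$ on $B_{r+1}$ at all later integer times. Lemma 2.1(b) starts this induction, so the radius grows linearly. Non-integer times follow by comparison on a slightly smaller ball. ∎

For the rest of Section 4 we drop the hats. Each $v\in\Omega$ is nonnegative and tends to $0$ as $|x|\to\infty$, uniformly in $t$. By (2.4), $\max v(\cdot,t)\ge\delta$ for all $t$.

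Poláčik [P1] proved that a positive bounded entire solution with this uniform decay, for $f_u(t,0)\le-\mu$, is radial about a fixed point $x_v$, with $v_r<0$ for $r>0$. Here $x_v\in\bar B_R$.

### 4.2. Normalized limits

By a *difference* we mean either $\tau u-u$ or one of the functions
$$w^{e,\lambda}(x,t)=u(x,t)-u(x+2(\lambda-x\cdot e)e,t),\qquad |e|=1,\ |\lambda|\le R+1 .$$
There are $\rho$ and an integer $t_0$ such that each difference solves (2.1) with $c\le-\mu$ for $\rho\le|x|\le c_0t$, $t\ge t_0$.

Now fix $\gamma>0$ with $\gamma^2+(N-1)\gamma/\rho\le\mu/2$. Put
$$\mu_0=\min(\mu/2,\gamma c_0),\qquad \|\psi\|=\sup_x e^{-2\gamma|x|}|\psi(x)|.$$
Then $\|w(t+s)\|\le C\|w(t)\|$ for $0\le s\le1$. Comparison also gives $v\le Ce^{-\gamma|x|}$ for all $v\in\Omega$.

**Lemma 4.3.** *Let $0<\varepsilon<\mu_0$. Let $w_j$ be differences, let $k_j\to\infty$ and $n_je^{\mu_0k_j}\to\infty$, and let either $l_j\equiv0$ or $l_j\to\infty$. Suppose that for all integers $l\in[t_0-k_j,l_j]$,*
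$$\|w_j(k_j+l)\|\le n_j(\alpha_je^{\varepsilon l}+\alpha'_je^{-\varepsilon l}),$$
*where $0\le\alpha_j\to\alpha$ and $0\le\alpha_j'\to\alpha'$. Then a subsequence of $w_j(\cdot,k_j+t)/n_j$ converges for $t\le\lim l_j$, in $C^1_{loc}$ and in $\|\cdot\|$. The limit satisfies*
$$|W|\le C(\alpha e^{\varepsilon t}+\alpha'e^{-\varepsilon t})e^{-\gamma|x|}.$$

*Proof.* Comparison on $\rho\le|x|\le c_0t$ gives
$$|w_j(x,t)|\le Cn_j\big(\alpha_je^{\varepsilon(t-k_j)}+\alpha_j'e^{-\varepsilon(t-k_j)}\big)e^{-\gamma|x|}+Ce^{\gamma|x|-\mu_0t}.$$
The bound is immediate for $|x|\le\rho$ and for $|x|\ge c_0t$. Divide by $n_j$ and use parabolic estimates. ∎

### 4.3. Exponential symmetrization

The next lemma is a variant of a Liouville theorem in [P1].

**Lemma 4.4.** *Let $v\in\Omega$, use coordinates with $x_v=0$, and put $\phi=-\partial_1v$. Let $W$ be odd in $x_1$, bounded on bounded time intervals, and solve $W_t=\Delta W+f_u(t,v)W$ for $t\le0$. Suppose there are numbers $a_i$ with*
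$$|W(x,-i)-a_i\phi(x,-i)|\le C|x_1|\qquad(i\in\mathbb N).$$
*Then $W$ is a multiple of $\phi$.*

*Proof.* We work in $x_1>0$. Let $B^+$ be a half-ball outside which $f_u(t,v)\le-\mu$. By Hopf's lemma and compactness of $\Omega$, we have $\phi\ge c_1x_1$ on $B^+\times\mathbb R$.

So for large $K$ the Fife–McLeod type function $e^{-\mu(t-s)}x_1+K(1-e^{-\mu(t-s)})\phi$ is a supersolution (cf. [FM]). Hence, if $|W-a\phi|\le\eta x_1$ at time $s$, then
$$|W-a\phi|\le\eta\big(K\phi+e^{-\mu(t-s)}x_1\big)\qquad(t\ge s). \tag{4.1}$$
Taking $s=-i$ shows that the $a_i$ are bounded. Letting $i\to\infty$ then gives $|W|\le C\phi$.

Let $\bar a=\sup W/\phi$ and $Y=\bar a\phi-W\ge0$. By the maximum principle outside $B^+$, this supremum is approached at points $(x_j,t_j)$ with $x_j\in B^+$. By the strong maximum principle and Hopf's lemma, $Y(\cdot,t_j+t)\to0$ locally uniformly for $t<0$.

Since $Y\le C\phi$ decays uniformly as $|x|\to\infty$, there are $s_j\to-\infty$ with $\sup|\nabla Y(\cdot,s_j)|\to0$. Now (4.1) gives $Y=0$. ∎

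**Proposition 4.5.** *All $v\in\Omega$ have the same centre $x_0$. For some $\mu_1>0$ and all $e$, $\|w^{e,x_0\cdot e}(t)\|\le Ce^{-\mu_1t}$.*

*Proof.* Let $\lambda_k(e)$ minimize $\|w^{e,\lambda}(k)\|$, and let $A_k$ be the maximum over $e$ of these minima. Then $A_k\to0$.

Suppose $\tau^{k_j}u\to v$ and $e_j\to e$. Then $\lambda_{k_j+i}(e_j)\to x_v\cdot e$ for each fixed $i$. Moreover, if $\lambda,\lambda'\to x_v\cdot e$, then
$$\frac{w^{e_j,\lambda}-w^{e_j,\lambda'}}{\lambda-\lambda'}(\cdot,k_j+t)\to2\partial_ev(\cdot,t)\neq0\quad\text{in }\|\cdot\|. \tag{4.2}$$
Both $w^{e,\lambda_k}$ and $w^{e,\lambda_{k+1}}$ have norm at most $CA_k$ at time $k+1$. So, after increasing $t_0$,
$$|\lambda_{k+1}(e)-\lambda_k(e)|\le CA_k\qquad(k\ge t_0). \tag{4.3}$$
It suffices to show that $A_k$ decays exponentially. Indeed, $\lambda_k(e)$ then converges exponentially, and its limit equals $x_v\cdot e$ for every $v$.

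Suppose not. Then there are $\varepsilon_j\downarrow0$ and $k_j\to\infty$ with $A_{k_j}\ge e^{-\varepsilon_jk_j}$ and
$$A_l\le A_{k_j}e^{\varepsilon_j(k_j-l)}\qquad(t_0\le l\le k_j).$$
Let $e_j$ attain $A_{k_j}$, assume $e_j\to e$ and $\tau^{k_j}u\to v$, and omit $e_j$ from the notation. For fixed $i\ge0$, large $j$ and $l\le0$, (4.3) gives
$$\|w^{\lambda_{k_j-i}}(k_j-i+l)\|\le C(1+|l|)e^{\varepsilon_j(i+|l|)}A_{k_j}\le Ce^{\mu_0|l|/2}A_{k_j},$$
with $C$ independent of $i$.

By Lemma 4.3, the functions $w^{\lambda_{k_j-i}}(\cdot,k_j+t)/A_{k_j}$ converge along a subsequence for $t\le-i$. The limits $W_i$ are odd about $\{x\cdot e=x_v\cdot e\}$, solve the equation linearized at $v$, and satisfy $|\nabla W_i(\cdot,-i)|\le C$.

By (4.2) and (4.3), $W_0-W_i$ is a multiple of $\partial_ev$. So Lemma 4.4 gives $W_0=2a\,\partial_ev$ for some $a$. Then (4.2) gives
$$\|w^{\lambda_{k_j}-aA_{k_j}}(k_j)\|=o(A_{k_j}),$$
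contradicting the minimality of $\lambda_{k_j}$. ∎

From now on we take $x_0=0$, enlarging $\rho$ if necessary.

### 4.4. Radial linear equations

Consider nontrivial radial $L^2$ solutions of (2.1), where $c$ is radial and $c\le-\mu$ for $r\ge\rho$. Let $\nu(W,t)$ be one plus the number of sign changes of $W(\cdot,t)$ on $r>0$.

We use the radial zero-number theorem [A, CP]: $\nu$ is nonincreasing in $t$, and if it is finite it drops whenever $W$ has a multiple zero. In particular, it drops whenever $W(0,t)=0$. Also, $\nu$ is lower semicontinuous under pointwise convergence. Write $\nu_\pm(W)$ for its limits as $t\to\pm\infty$.

**Lemma 4.6.** *Suppose $\|W(t)\|_2=O(e^{\mu|t|/2})$ as $t\to-\infty$. Then $\nu_-(W)<\infty$, and there are arbitrarily negative times at which all zeros of $W$ lie in $[0,\rho]$.*

*Proof.* Take $n$ points of alternating sign at a time $t_1$. Let $D_1,\dots,D_n$ be their components in $\{(r,t):W\ne0,\ t\le t_1\}$. The functions $W_i=W1_{D_i}$ satisfy
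$$\tfrac12\tfrac d{dt}\|W_i\|_2^2=\int\big(cW_i^2-|\nabla W_i|^2\big).$$
So each $D_i$ extends to $t=-\infty$. The $D_i$ are distinct, since $D_i=D_j$ with $i<j$ would enclose $D_{i+1}$.

The operator $-\Delta-(\Lambda+\mu)1_{B_\rho}$ has a finite number $n_1$ of eigenvalues below $-\mu/4$. The $W_i$ are orthogonal, so the min–max principle gives
$$\frac d{dt}\sum_{i=1}^n\log\|W_i\|_2\le-\tfrac34\mu n+(\Lambda+\mu)n_1 .$$
Comparing with the assumed backward growth yields $n\le4(\Lambda+\mu)n_1/\mu$.

Thus, for very negative $t$, the zeros are simple and their number is constant. If the largest stayed in $r\ge\rho$, the part of $W$ beyond it would grow at least like $e^{\mu|t|}$ as $t\to-\infty$. This is excluded. ∎

Suppose now that $c$ is periodic. Its period map $P$ on $L^2_{rad}$ is a compact perturbation of the period map for $\min(c,-\mu)$, whose norm is at most $e^{-\mu}$. So $P$ has finitely many eigenvalues of modulus greater than $e^{-\mu/2}$. We call the logarithms of their moduli, counted with multiplicity, the *exponents* $\sigma_1\ge\dots\ge\sigma_J$. Let $i_\sigma$ be the number of exponents greater than $\sigma$.

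**Lemma 4.7.** *The exponents are distinct. Let $\sigma>-\mu/2$ not be an exponent, and let $W$ solve an equation of the above type with potential $c'$.*

(a) *If $c'-c\to0$ uniformly and $\|W\|_2=O(e^{\sigma t})$ as $t\to+\infty$, then $\nu_+(W)\ge i_\sigma+1$.*

(b) *If $c'-c\to0$ uniformly and $\|W\|_2=O(e^{\sigma t})$ as $t\to-\infty$, then $\nu_-(W)\le i_\sigma$.*

*Proof.* Suppose two exponents equal $s$. Then there is a real invariant plane on which $e^{-s}P$ is similar either to an isometry or, up to sign, to a Jordan block. This plane contains the initial value of a nontrivial entire solution with $W(0,0)=0$. For it, $\nu_+<\nu_-<\infty$.

If this solution is recurrent after normalization, lower semicontinuity gives a contradiction. Otherwise its normalized translates tend, as $t\to\pm\infty$ and up to sign, to a single Floquet solution $\Phi$. This $\Phi$ has constant $\nu$ and simple zeros. Lemma 4.6 then gives $\nu_-\le\nu(\Phi)\le\nu_+$, again a contradiction.

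So the eigenvalues are real and simple. The corresponding Floquet solutions $\Phi_j$ have constant counts $\nu_j$ and simple zeros, and do not vanish at $r=0$. In particular, the eigenvalues are positive.

We now use a standard consequence of the roughness of exponential dichotomies ([H, §7.6], [CCH, Appendix B]). Let $\psi_{k+1}=P_k\psi_k$, with $P_k\to P$ in norm as $k\to+\infty$. For large $k_0$ there are nested closed subspaces $X_j$ of codimension $j-1$, $1\le j\le J+1$, with the following properties.

* If $\psi_{k_0}\in X_j\setminus X_{j+1}$, then $\psi_k$ has exponential rate $\sigma_j$, and its direction tends to that of $\pm\Phi_j(\cdot,0)$.
* If $\psi_{k_0}\in X_{j+1}$, its rate is smaller than $\sigma_j$.

Similarly, if $P_k\to P$ as $k\to-\infty$, then a nontrivial solution that is $O(e^{\sigma k})$ tends in direction to some $\pm\Phi_j(\cdot,0)$ with $\sigma_j>\sigma$.

*Claim: if $c'-c\to0$ as $t\to+\infty$ and $\nu_+(W)\le\nu_j$, then $W$ has rate at least $\sigma_j$.*

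Suppose not. Take $k_0$ so large that $W(\cdot,k_0)$ has simple zeros and count $\nu_+$, and assume $W(0,k_0)>0$. Test functions are dense in $X_j$, since it has finite codimension. So there is a solution $W'$ with $W'(k_0)\in C_c^\infty\cap(X_j\setminus X_{j+1})$ and $W'(0,t)<0$ for large $t$.

For small $\eta>0$, the solution $W+\eta W'$ has count $\nu_+$ at time $k_0$, and it later changes sign at the origin. Its count therefore falls below $\nu_j$. But its direction tends to that of $\pm\Phi_j$, contradicting lower semicontinuity. This proves the claim.

Apply the claim with $c'=c$. Taking $W=\Phi_{j+1}$ gives $\nu_{j+1}>\nu_j$, so $\nu_j\ge j$. Next, take $\nu_j$ nonnegative bump functions supported in disjoint annuli. By the claim, their span meets $X_{j+1}$ only in $0$, so $\nu_j\le j$.

Hence $\nu_j=j$. Now (a) follows from the claim, and (b) from the backward convergence and Lemma 4.6. ∎

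### 4.5. End of the proof

By Lemma 4.6, two elements of $\Omega$ that agree at $x=0$ for all $t$ are equal.

Let $\mathcal E$ be the set of periodic elements of $\Omega$. If $v\notin\mathcal E$, Lemma 4.6 shows that $W_v=\tau v-v$ does not vanish at $x=0$ for large $|t|$. So $v(0,t+k)$ converges as $k\to\pm\infty$. It follows that $\tau^kv$ converges to elements $V_\pm(v)\in\mathcal E$. This convergence is uniform in $x$.

Each $V\in\mathcal E$ has exponents, namely those of $c=f_u(t,V)$. By compactness and distinctness, there is $\varepsilon_0\in(0,\mu/2)$ such that no $V$ has two exponents in $[-\varepsilon_0,\varepsilon_0]$.

A non-isolated $V$ has the exponent $0$, because its differences with nearby elements of $\mathcal E$ are fixed vectors of nearby period maps. There are only countably many isolated $V$. So we can choose $0<\varepsilon<\min(\varepsilon_0,\mu_0,\mu_1)$ such that $\pm\varepsilon$ are never exponents. Then $i_{\pm\varepsilon}$ are locally constant on $\mathcal E$, and
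$$i_{-\varepsilon}\le i_\varepsilon+1. \tag{4.4}$$

**Lemma 4.8.** *$i_\varepsilon$ and $i_{-\varepsilon}$ are constant on $\mathcal E$.*

*Proof.* Let $i$ be either $i_{-\varepsilon}$ or $i_\varepsilon+1$. Since $W_v$ is bounded in $L^2$, Lemma 4.7 and (4.4) give, for $v\notin\mathcal E$,
$$i(V_+(v))\le\nu_+(W_v)\le\nu_-(W_v)\le i(V_-(v)). \tag{4.5}$$
Let $n=\min i$, and suppose $\mathcal E'=\{i>n\}$ is nonempty. Let $\mathcal A$ be the closure of $\{v:i(V_-(v))=n\}$. It is compact and invariant. By (4.5) and lower semicontinuity, every non-periodic $v\in\mathcal A$ has $\nu(W_v,t)\le n$, and hence $V_+(v)\notin\mathcal E'$.

We claim that $\mathcal A\cap\mathcal E'=\emptyset$. Otherwise there are $v_j\to V\in\mathcal E'$ with $i(V_-(v_j))=n$. Use a metric for locally uniform convergence, and fix $0<d<\operatorname{dist}(\mathcal E',\mathcal E\setminus\mathcal E')$. Let $l_j$ be the largest negative integer with $\operatorname{dist}(\tau^{l_j}v_j,\mathcal E')\ge d$. Then $l_j\to-\infty$.

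A limit $v\in\mathcal A$ of $\tau^{l_j}v_j$ has distance at least $d$ from $\mathcal E'$, while all its forward shifts have distance at most $d$. So $v$ is not periodic and $V_+(v)\in\mathcal E'$. This contradiction proves the claim.

Now let $d'=\frac12\operatorname{dist}(\mathcal A,\mathcal E')$. The sequence $\tau^ku$ comes arbitrarily close to $\mathcal A$, and leaves its $d'$-neighbourhood infinitely often. Take a limit at the first exit times after closer and closer approaches. This gives $v\in\Omega\setminus\mathcal A$ whose backward shifts all stay within $d'$ of $\mathcal A$. Then $V_-(v)\notin\mathcal E'$, so $v\in\mathcal A$, a contradiction. ∎

Let $w=\tau u-u$ and $d_k=\|w(k)\|$. If $d_ke^{\varepsilon k}$ is bounded, then $u(\cdot,k)$ converges and we are done. Assume it is unbounded.

We apply Lemma 4.3 to $w$, with $n_j=d_{k_j}\ge c_1e^{-\varepsilon k_j}$. Each resulting limit $W$ is nontrivial, and is radial by Proposition 4.5. For some $v\in\Omega$ its potential is $\int_0^1f_u(t,v+s(\tau v-v))\,ds$, which approaches $f_u(t,V_\pm(v))$ as $t\to\pm\infty$. By Lemmas 4.7 and 4.8:

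$(\ast)$ *No such $W$ satisfies $\|W(t)\|_2=O(e^{\sigma t})$ on all of $\mathbb R$, for $\sigma=\varepsilon$ or for $\sigma=-\varepsilon$.*

Indeed, it would satisfy $i_\sigma+1\le\nu_+\le\nu_-\le i_\sigma$.

Call $k$ a *record* if $d_le^{\varepsilon l}\le d_ke^{\varepsilon k}$ for $t_0\le l\le k$. There are infinitely many records. The gaps between them are bounded, since a limit at records preceding longer and longer gaps would violate $(\ast)$. As $d_{k+1}\le Cd_k$, it follows that
$$d_l\le Cd_ke^{\varepsilon(k-l)}\qquad(t_0\le l\le k). \tag{4.6}$$
In particular, $d_k\ge c_1e^{-\varepsilon k}$ for all large $k$.

Next, let $k^*\ge k$ maximize $d_le^{-\varepsilon l}$ over $l\ge k$. Together with (4.6), this gives
$$d_{k^*+l}\le d_{k^*}\big(e^{\varepsilon l}+Ce^{-2\varepsilon(k^*-k)}e^{-\varepsilon l}\big)\qquad(l\ge t_0-k^*).$$
By Lemma 4.3 and $(\ast)$, $k^*-k$ is bounded. Hence $d_l\le Cd_ke^{\varepsilon|l-k|}$ for all $k,l\ge t_0$.

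Suppose $w(0,t_j)=0$ for some $t_j\to\infty$. A limit at $k_j=\lfloor t_j\rfloor$ then has $\|W\|_2=O(e^{\varepsilon|t|})$ and vanishes at the origin at some time. So
$$i_\varepsilon+1\le\nu_+(W)<\nu_-(W)\le i_{-\varepsilon},$$
contradicting (4.4).

Thus $w(0,t)$ has a fixed sign for large $t$, and $u(0,t+k)$ converges for each $t$. All elements of $\Omega$ agree at $x=0$, so $\Omega$ is a single ground state. ∎

## 5. Sharp thresholds

### 5.1. Linearization

Let $u_0\prec\tilde u_0$, and let $u^s$ be the solution with datum $u_0+s(\tilde u_0-u_0)$, $0\le s\le1$. Let $c^s$ be the upper right Dini derivative of $f(t,\cdot)$ at $u^s$, and put
$$L=\partial_t-\Delta-c^s.$$
Let $w^s>0$ solve $Lw^s=0$ with datum $\tilde u_0-u_0$.

On compact subsets of $\{t>0\}$, $u^s$ is Lipschitz in $(x,s)$. The almost-everywhere chain rule for Lipschitz functions gives $L\partial_eu^s=0$. Applied in Duhamel's formula, it also gives $\partial_su^s=w^s$ for almost every $s$. Hence
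$$u^{s_2}-u^{s_1}=\int_{s_1}^{s_2}w^s\,ds. \tag{5.1}$$

In the next two lemmas we fix $s$ and omit it. Given $\rho>R$ and $\delta>0$, call a time $t\ge2$ *active* if
$$M(t-1)\ge\delta+\sup_{|x|\ge\rho}u(x,t-1).$$

**Lemma 5.1.** *There is $\kappa>0$ with the following property. Let $t$ be active and $A>0$. If $w\ge A(|\nabla u|-\kappa)$ on $\bar B_{\rho+1}\times[t-1,t]$, then $w\ge A(|\nabla u|+2\kappa)$ on $\bar B_\rho\times\{t\}$.*

*Proof.* Fix a unit vector $e$. Along the ray in direction $e$ from a maximum point, $u(\cdot,t-1)$ drops by $\delta$ inside $\bar B_\rho$. By the uniform $C^2$ bound, $\partial_eu(\cdot,t-1)\le-\delta/(4\rho)$ on a ball of fixed radius in $B_{\rho+1/2}$.

So the solution $Y=w/A-\partial_eu$ of $LY=0$ is at least $-\kappa$ on the cylinder, and initially at least $\delta/(4\rho)$ on that ball. Comparison with the Dirichlet heat flow gives $Y(\cdot,t)\ge c_1-e^\Lambda\kappa$ on $\bar B_\rho$, with $c_1>0$ independent of $e,t,A,\kappa$. Take $\kappa=c_1/(2+e^\Lambda)$. ∎

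**Lemma 5.2.** *Suppose all large times are active. Suppose there are $\rho'>\rho+2$ and a continuous $\zeta\ge0$ such that, for large $t$:*

* *$\zeta\le\kappa$ on $\bar B_{\rho+1}$;*
* *$L\zeta\ge0$ for $\rho<|x|<\rho'$;*
* *$\zeta>|\nabla u|$ for $\rho'-1\le|x|\le\rho'$.*

*Then $w(\cdot,t)\to\infty$ uniformly on $\bar B_\rho$.*

*Proof.* Put $\Psi=|\nabla u|-\zeta$. For a large $t_1$ and a small $A>0$, we have $w>A\Psi$ on $\bar B_{\rho'}\times[t_1-1,t_1]$.

This inequality persists. A first contact cannot lie in $\bar B_\rho$, by Lemma 5.1. It cannot lie on $\partial B_{\rho'}$, where $\Psi<0$. It cannot lie in between, by the strong maximum principle for the supersolutions $w-A\partial_eu+A\zeta$.

By Lemma 5.1, these supersolutions are at least $2\kappa A$ on $\bar B_\rho$ for $t\ge t_1$. So they are at least $c_1A$ on $\bar B_{\rho'-1}$ for $t\ge t_1+1$. Since $\Psi$ is bounded above, $w>(1+c_2)A\Psi$ on $\bar B_{\rho'}$ for $t\ge t_1+1$, with $c_2>0$ independent of $A$ and $t_1$.

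Iterating, we can make $A$ arbitrarily large, while $w\ge2\kappa A$ on $\bar B_\rho$ at all later times. ∎

### 5.2. Proofs of Theorem 3 and Corollary 4

*Proof of Theorem 3.* Suppose $\tilde\beta=\beta$. Then each $u^s\geq u$ has base $\beta$, and so converges to a ground state. We check the hypotheses of Lemma 5.2 for $u^s$, omitting $s$ and placing the origin at the centre of its limit. For large $\rho$ and small $\delta$, all large times are active.

If $N\ge2$, take $\zeta=\eta E(t)$ with $\eta>0$ small. Since $m<0$ and $\rho$ is large, $L\zeta\ge0$ for $\rho<|x|<\rho'$ and large $t$. For large $\rho'$ the last hypothesis holds too.

If $N=1$, take $h$ from Lemma 3.3 with $2a<\rho$, extended by zero on $[0,a]$. Let $G=\log(1+h)$, so that $\mathcal LG=G_y^2>0$ for $y>a$. Put $\zeta=\eta|u_x|G(|x|,t)$, with $\eta$ so small that $\zeta\le\kappa$ on $\bar B_{\rho+1}$. By Proposition 3.5, we can choose $\rho'$ with $\eta G>1$ for $y\ge\rho'-1$. For $\rho<x<\rho'$,
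$$L\zeta=\eta|u_x|\Big(G_t-G_{yy}-\frac{2u_{xx}}{u_x}G_y\Big).$$
This is positive for large $t$, because $2u_{xx}/u_x-b\to0$ there. Negative $x$ are treated in the same way.

Thus $w^s\to\infty$ on $B_R$ for every $s$. By (5.1) and Fatou's lemma, $\tilde u$ is unbounded, a contradiction. So $\tilde\beta>\beta$.

Suppose also that $\tilde u$ converges to $\tilde V\ge\tilde\beta$. The set of $y$ with $\tilde V\ge V(\cdot-y,\cdot)$ contains $0$ and is closed. It is open by the strong maximum principle, since $\tilde\beta>\beta$ controls the inequality near infinity. So it is all of $\mathbb R^N$, and $\tilde\beta\ge\max_x V$. The strong maximum principle makes this strict. ∎

*Proof of Corollary 4.* If $\beta=p$, then $u$ converges to $p$ by Lemma 2.3.

Since $q$ is unstable from below, [DiM, Proposition 3.5 and Remark 3.9] provides a positive periodic solution on a bounded interval that equals $q$ at the ends and is smaller inside. By comparison and Lemma 2.2, $\beta\ne q$.

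So threshold solutions have base $0$, and Theorems 1–3 apply. ∎

### 5.3. Proof of Theorem 5

**Step 1. A threshold solution has $M(t)>q(t)$ for all $t>0$, and its base is $0$ or $q$.**

Lemma 2.3 gives $\beta\le q$. Where $u\le q$, write $u=\Theta(t;\alpha)$, as in [DiM]. Then
$$\alpha_t=\Delta\alpha+\frac{\Theta_{aa}}{\Theta_a}|\nabla\alpha|^2.$$
The coefficient is bounded, and vanishes under (C1). So $e^{\pm K\alpha}$ are subsolutions of the heat equation for large $K$.

If $M\le q$ at some time, it follows that $e^{K\alpha}-1\to0$ uniformly, so $u$ converges to $0$. This proves the first assertion.

Suppose $\beta<q$. Then $u<q$ outside a fixed ball. If $N\ge3$, comparison gives $e^{K\alpha}-1\le C|x|^{2-N}$, so $\beta=0$.

If $N\le2$, take $v\in\Omega$ and define $\alpha$ from $v$. Let $z=e^{-K\alpha}-e^{-K\theta}$ where $v<q$, and $z=0$ elsewhere. This is a bounded entire subsolution of the heat equation, uniformly Lipschitz in $x$, with $\sup z>0$. At every time it vanishes somewhere in $\bar B_R$. Hence $z\le\sup z-c_1$ on $\bar B_R\times\mathbb R$, for some $c_1>0$. Brownian motion hits $B_R$ almost surely when $N\le2$, so the same bound holds everywhere. This is absurd.

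**Step 2. An auxiliary function.**

We construct a bounded function $\chi(t,u)$ on $0\le u\le p(t)$ with the following properties, for some $\delta_0,c_1>0$.

1. $\chi\le-c_1$ near $u=0$, and $\chi\ge c_1$ near $u=q(t)$ and above it.
2. $\chi$ is periodic. It is continuous except at integer times where $u>\theta$, and these jumps are downward if $u<\theta+\delta_0$.
3. Between integer times, $L[\chi(t,u)]\le0$ wherever $u<q+\delta_0$.

Under (C1), take $\chi=u-\theta_0$, a choice suggested by the ratio argument of [Zl]. Then $L[\chi]=f-(u-\theta_0)c^s\le0$ for $u<\theta+\delta$.

Under (C2), put $\chi_0(a)=e^{Ka}-2$ and define
$$\chi(t,\Theta(t;a))=\Theta_a(t;a)\,\chi_0(a),\qquad 0\le t<1,$$
extended periodically. Then $\chi_t+f\chi_u=f_u\chi$, so $L[\chi]=-\chi_{uu}|\nabla u|^2$. With $B=\Theta_{aa}/\Theta_a$,
$$\Theta_a\chi_{uu}=\chi_0''+B\chi_0'+B_a\chi_0\ge(K^2-CK-C)e^{Ka}.$$
Choose $K$ so large that this is nonnegative and $\chi_0(\theta)>0$.

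At integer times, $\chi$ jumps from $\Pi'(a)\chi_0(a)$ to $\chi_0(\Pi(a))$. There is no jump for $a\le\theta$. For $a$ slightly above $\theta$, (C2) gives
$$\chi_0(\Pi(a))-\chi_0(a)\le C(\Pi(a)-a)\le(\Pi'(a)-1)\chi_0(a),$$
so the jump is downward.

**Step 3. A lower bound for $w^s$.**

Suppose $u_0\prec\tilde u_0$ both give threshold solutions. Then every $u^s$ is a threshold solution. We claim that for each $s$ there are $A,\eta>0$ with
$$w^s>A\big(|\nabla u^s|+\eta\chi(t,u^s)\big)\quad\text{on }\mathbb R^N\times[1,\infty). \tag{5.2}$$

Omit $s$. Let $\delta=\frac12e^{-\Lambda}\delta_0$, and choose $\rho>R$ with $u\le q+\delta$ outside $B_\rho$. Comparison with the ODE gives
$$M(t)-q(t)\le e^\Lambda\big(M(t-1)-q(t-1)\big).$$
So if $u(x,t)\ge q(t)+\delta_0$ and $t\ge2$, then $x\in B_\rho$ and $t$ is active.

Choose $\eta$ with $\eta|\chi|\le\kappa$. On bounded time intervals, the right side of (5.2) is negative for large $|x|$. So (5.2) holds on $[1,2]$ for small $A$, and a first failure would occur at a finite point.

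Where $u<q+\delta_0$, failure is excluded by the strong maximum principle and properties 2 and 3. Where $u\ge q+\delta_0$, it is excluded by Lemma 5.1. This proves (5.2).

**Step 4. Conclusion.**

Suppose $u^{s_0}$ has base $q$ for some $s_0<1$. Choose $|x_j|,k_j\to\infty$ with $u^{s_0}(x_j,k_j)\to\theta$. Since all the bases are at most $q$, we have $u^s(x_j,k_j)\to\theta$ for every $s\in[s_0,1]$.

By (5.2), $\liminf_jw^s(x_j,k_j)>0$ for each such $s$. By (5.1) and Fatou's lemma, $\liminf_j(u^1-u^{s_0})(x_j,k_j)>0$. This is a contradiction.

So, by Step 1, $u^s$ has base $0$ for every $s<1$. Then $u^s$ and $\nabla u^s$ tend to $0$ as $|x|\to\infty$, uniformly for $t\ge1$. Choose a new $\rho$ so large that $u^s\le\frac12\min q$ and $\chi(t,u^s)\le-c_1$ outside $B_\rho$. Since $M>q$, all times $t\geq2$ are active with $\delta=\frac12\min q$.

Lemma 5.2 now applies with $\zeta=\eta\max(-\chi(t,u^s),0)$, for small $\eta$ and large $\rho'$. Thus $w^s\to\infty$ on $B_R$ for every $s<1$. By (5.1) and Fatou's lemma, this contradicts $\tilde u\le p$. ∎
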